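\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\vf}{\overrightarrow{f}}
\newcommand{\vg}{\overrightarrow{g}}

\begin{document}
\title{Prescribing the Good Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show, starting from a supercompact cardinal, that the $\omega$-sequences carrying good scales at a singular cardinal of countable cofinality can form any prescribed ideal. For example, every ideal on $\omega$ containing the finite sets is the good ideal at $\aleph_\omega$ in a forcing extension that satisfies GCH and has no new reals. Hence there need not be a maximal set carrying a good scale, and the good ideal need not be a P-ideal. This answers a question of Cummings and Foreman and a question of Lambie-Hanson.
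\end{abstract}
\maketitle

\section{Introduction}

Good scales are among the weakest square-like objects that can exist at the successor of a singular cardinal. Unlike square sequences, they are attached to a particular product of regular cardinals, so one can ask how goodness varies from one product to another. We show that, for products of order type $\omega$, only the obvious restrictions apply.

We follow \cite{jech} for general notation. For functions on, and subsets of, a set of ordinals with no largest element, the relations $<^*$, $\leq^*$, $=^*$, and $\subseteq^*$ are taken modulo bounded sets. If $\vf = \langle f_\alpha \mid \alpha < \beta \rangle$, then $\vf^B = \langle f_\alpha \restriction B \mid \alpha < \beta \rangle$. Two families of functions are {\it cofinally interleaved} if each member of either is $<^*$ some member of the other.

\begin{definition}
Let $A$ be a set of ordinals with no largest element, and let $\vf = \langle f_\alpha \mid \alpha < \beta \rangle$ be a $<^*$-increasing sequence in ${^A}\mathrm{On}$.
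\begin{enumerate}
\item A function $e$ is an {\it exact upper bound} ({\it eub}) for $\vf$ if $f_\alpha <^* e$ for all $\alpha<\beta$ and every $v <^* e$ is $<^*$ some $f_\alpha$. It has {\it uniform cofinality $\nu$} if all of its values have cofinality $\nu$.
\item An ordinal $\beta' \leq \beta$ with $\cf(\beta') > \cf(\sup A)$ is {\it good for $\vf$} if there is an unbounded $Z \subseteq \beta'$ such that $\langle f_\alpha(i) \mid \alpha \in Z \rangle$ is strictly increasing for all sufficiently large $i \in A$.
\item Suppose that $A$ is a set of regular cardinals, $|A| < \min(A)$, and $\lambda = \sup A$. Then $\vf$ is a {\it scale in $\prod A$} if $\beta = \lambda^+$ and $\vf$ is cofinal in $(\prod A, <^*)$. The scale is {\it good} if, on some club in $\lambda^+$, all points of cofinality greater than $\cf(\lambda)$ are good. Otherwise, it is {\it bad}.
\end{enumerate}
\end{definition}

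We usually index $A$ increasingly as $\langle \lambda_i \mid i < \gamma \rangle$ and regard members of the product as functions on $\gamma$. Under GCH, every such product carries a scale. If one scale in a product is good, then all are \cite{foremanmagidor}. We use the following standard facts freely (see \cite{abrahammagidor} and \cite{cummingsnotes}).

\begin{fact} \label{basic}
Let $\vf = \langle f_\alpha \mid \alpha < \beta \rangle$ be $<^*$-increasing in ${^A}\mathrm{On}$, let $\theta = \cf(\sup A)$, and suppose that $\cf(\beta) > \theta$.
\begin{enumerate}
\item Any two eubs for $\vf$ agree modulo bounded sets. If $e$ is an eub for $\vf$ and $B \subseteq A$ is unbounded, then $e \restriction B$ is an eub for $\vf^B$.
\item If $\vf$ is cofinally interleaved with a sequence that is pointwise non-decreasing on a fixed final segment of $A$, then $\beta$ is good for $\vf$.
\item If $\otp(A) = \theta$, then $\beta$ is good for $\vf$ if and only if $\vf$ has an eub of some uniform cofinality $\nu > \theta$. In that case, $\nu = \cf(\beta)$.
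\end{enumerate}
\end{fact}

Good and bad scales can exist at the same cardinal. The model of Gitik and Sharon \cite{gitiksharon} has a very good scale in one product and, as Cummings and Foreman \cite{cummingsforeman} showed, a bad scale in another. Sinapova \cite{sinapova} obtained the same combination at uncountable cofinalities. For $\lambda$ singular of countable cofinality, Lambie-Hanson \cite{lh} introduced the {\it good ideal} $I_{gd}[\lambda]$. Its members are the finite sets of regular cardinals below $\lambda$ and the cofinal ones of order type $\omega$ whose products carry good scales. Two questions are left open in \cite{lh}, the first of which comes from \cite{cummingsforeman}.

\begin{enumerate}
\item Must the first PCF generator, if it exists, have a subset that is maximal, modulo bounded sets, among those carrying good scales?
\item Must $I_{gd}[\lambda]$ be a P-ideal? That is, must any countably many of its members have a $\subseteq^*$-upper bound in it?
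\end{enumerate}

Lambie-Hanson found a maximal set in his versions of the Gitik-Sharon model. He also proved that every $I_{gd}[\lambda]$ is a P-ideal after a finite-support iteration of Hechler forcing of length $\omega_1$. In the other direction, he showed from $\mathfrak{b} = \omega_1$ that the analogue of (2) can fail for a single $\omega_1$-sequence of functions, and he asked whether this can occur at stationarily many points of a scale.

We answer both questions negatively by showing that the good ideal can be anything at all.

\begin{definition}
Let $\gamma$ be an ordinal of cofinality $\omega$. A {\it ladder} in $\gamma$ is a cofinal subset of order type $\omega$. A {\it ladder ideal} on $\gamma$ is a family consisting of all finite subsets of $\gamma$ together with some (possibly no) ladders, and closed under subsets and finite unions.
\end{definition}

The ladder ideals on $\omega$ are just the ideals, proper or not, that contain the finite sets.

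\begin{theorem} \label{main}
Assume GCH. Let $\gamma$ be an ordinal of cofinality $\omega$, let $I$ be a ladder ideal on $\gamma$, and suppose that some $\kappa > \gamma$ is $\kappa^{+\gamma+1}$-supercompact. Then there is a forcing extension, with no new functions from $\omega$ to $\gamma$, in which GCH holds and, for every ladder $A \subseteq \gamma$,
\[
\prod_{i \in A} \aleph_{i+1} \text{ carries a good scale} \quad \Longleftrightarrow \quad A \in I.
\]
\end{theorem}

Theorem \ref{general} gives a version for arbitrary singular cardinals of countable cofinality above a supercompact cardinal. Some large cardinal assumption is necessary, since $\square_\lambda$ makes all scales at $\lambda$ good.

\begin{corollary} \label{cor}
If GCH is consistent with a cardinal $\kappa$ that is $\kappa^{+\omega+1}$-supercompact, then each of the following is consistent with GCH.
\begin{enumerate}
\item $I_{gd}[\aleph_\omega]$ is not a P-ideal, and there is no maximal set carrying a good scale at $\aleph_\omega$.
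\item $I_{gd}[\aleph_\omega]$ is a P-ideal, but there is still no such maximal set.
\item Whenever $\{\aleph_{n+1} \mid n < \omega\}$ is split into two infinite pieces, exactly one of them carries a good scale.
\end{enumerate}
\end{corollary}

In Sections 2 and 3 we realize $I$ at a single kind of point of a scale. A Prikry-type forcing adds several candidates for each value of an eub, and which candidate is correct depends on how much of the generic object a model contains. We build a model whose $\omega$-sequences come from an increasing $\omega_1$-chain of intermediate models, along which the candidates stabilize on a ladder $A$ exactly when $A \in I$. In Section 4 we prepare a ground model in which points of this kind are stationary and all other bad points are harmless. Section 5 combines the two steps. Section 6 shows that the restriction to order type $\omega$ cannot be dropped.

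Several ingredients come from earlier work. Our Prikry forcing is a variant of that of \cite{gitiksharon}, and Lemma \ref{bounding} elaborates on the bounding arguments in \cite[Section 3]{lh}. We obtain bad points from supercompactness by Shelah's argument, and we follow Cummings, Foreman, and Magidor \cite{canonicalstructure} in fixing a reflected cardinal $\delta$ before collapsing. Levine and Mildenberger \cite{lm} also make a point good by generically adding an eub of uniform cofinality $\omega_1$, in their case with Namba forcing. Finally, the model of Section 3 is an instance of the familiar device of forcing the axiom of choice over a symmetric submodel that satisfies dependent choice, although we argue directly.

\section{Diagonal Prikry Forcing in Blocks} \label{priksec}

In this section and the next, we assume the following.
\begin{itemize}
\item GCH holds, $\gamma < \omega_2$, and $\cf(\gamma) = \omega$.
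\item $\langle \rho_i \mid i < \gamma \rangle$ is an increasing sequence of regular cardinals with supremum $\rho$.
\item $\delta < \rho_0$ is $\nu$-supercompact for every $\nu < \rho$.
\end{itemize}

For $i < \gamma$, fix a normal, fine, $\delta$-complete ultrafilter $U_i$ on $\mathcal{P}_\delta(\rho_i)$. It concentrates on the set $X_i$ of those $x$ for which $x \cap \delta$ is an uncountable cardinal and $\otp(x)$ is a regular cardinal. We have $|X_i| = \rho_i$. For $x \in X_i$, the ordinal $\sup x$ is less than $\rho_i$, and $\omega < \cf(\sup x) < \delta$.

Write $x \prec y$ if $x \subseteq y$ and $\otp(x) < y \cap \delta$. For $x,y \in X_i$, this implies $\sup x < \sup y$, because $\otp(y)$ is regular. For each $x \in \mathcal{P}_\delta(\rho_i)$, we have $x \prec y$ for $U_i$-almost all $y$. We use normality in the following usual form. If $B_s \in U_i$ for each finite sequence $s$ from $X_i$, then $U_i$-almost every $y$ belongs to $B_s$ for every $s$ whose entries are all $\prec y$.

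Fix $0 = \gamma_0 < \gamma_1 < \cdots$ cofinal in $\gamma$. For $i < \gamma$, let $n(i) \geq 1$ be the least $n$ with $i < \gamma_n$. Let
\[
J = \{(i,k) \mid i < \gamma, \ 1 \leq k \leq n(i)\}.
\]
Well-order $J$ by letting $(i,k) \lhd (i',k')$ if $i < i'$, or if $i = i'$ and $k > k'$. Note the reversal in the second coordinate. For $n \geq 1$, the $n^{th}$ {\it block} is $J_n = \{(i,k) \in J \mid n(i) = n\}$. Let $J_{\leq n} = J_1 \cup \cdots \cup J_n$.

Let $Z_n$ be the set of functions $z$ on $J_n$ such that $z(i,k) \in X_i$ for all $(i,k)\in J_n$ and $z(a) \prec z(b)$ whenever $a \lhd b$. Given sets $B_{i,k} \in U_i$ for $(i,k) \in J_n$, a recursion along $\lhd$ produces $z \in Z_n$ with $z(i,k) \in B_{i,k}$ for all $(i,k)$, since $|J_n| < \delta$. Hence the sets
\[
\{z \in Z_n \mid z(i,k) \in B\}, \qquad (i,k) \in J_n, \ B \in U_i,
\]
generate a proper $\delta$-complete filter. Since $2^{|Z_n|} < \rho$, our assumption on $\delta$ lets us extend this filter to a $\delta$-complete ultrafilter $D_n$ on $Z_n$.

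Let $\mathbb{Q}$ be the diagonal tree Prikry forcing associated with the $D_n$ (cf.\ \cite{gitik}), defined as follows. A {\it stem} of length $\lh(t) = n$ is a function $t$ on $J_{\leq n}$ with $t \restriction J_m \in Z_m$ for $1 \leq m \leq n$. No relation is required between different blocks of a stem. We write $t|m$ for $t \restriction J_{\leq m}$. A condition is a pair $(t,T)$, where $t$ is a stem and $T$ assigns a set $T(s) \in D_{\lh(s)+1}$ to each stem $s \supseteq t$. We let $(t',T') \leq (t,T)$ if
\begin{enumerate}
\item $t' \supseteq t$;
\item $t' \restriction J_{n+1} \in T(t'|n)$ whenever $\lh(t) \leq n < \lh(t')$;
\item $T'(s) \subseteq T(s)$ for all stems $s \supseteq t'$.
\end{enumerate}
The union of the stems in a generic filter is a sequence $\vec{x} = \langle x_a \mid a \in J \rangle$, which determines the filter. Let $\dot{x}$ be its name. Write $t \Vdash^* \varphi$ if some condition with stem $t$ forces $\varphi$.

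\begin{lemma} \label{prikry}
Let $\vec{x}$ be $\mathbb{Q}$-generic over $V$.
\begin{enumerate}
\item For every stem $t$ and sentence $\varphi$, exactly one of $t \Vdash^* \varphi$ and $t \Vdash^* \neg\varphi$ holds.
\item $\mathbb{Q}$ has the $\rho^+$-c.c.\ and adds no bounded subsets of $\delta$.
\item Suppose that, in $V$, a condition $p_t$ with stem $t$ is chosen for each stem $t$. Then $p_{\vec{x}|n}$ is in the generic filter for all large $n$. In particular, $\varphi$ holds in $V[\vec{x}]$ if and only if $\vec{x}|n \Vdash^* \varphi$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fewer than $\delta$ conditions with the same stem have a common extension with that stem. So at most one alternative in (1) holds. Call $t$ {\it undecided} if neither holds. If $t \cup z \Vdash^* \varphi$ for $D_{\lh(t)+1}$-almost all $z$, then the witnessing conditions combine to show that $t \Vdash^* \varphi$, and likewise for $\neg\varphi$. Thus, if $t$ is undecided, so is $t \cup z$ for almost all $z$. An undecided stem would therefore yield a condition all of whose extensions have undecided stems, which is impossible. This proves (1). Part (2) follows from (1), the first sentence of this proof, and the fact that there are only $\rho$ stems.

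For (3), write $p_t = (t,T_t)$ and let $T(s) = \bigcap_{n \leq \lh(s)} T_{s|n}(s)$. Let $q_t$ be the condition with stem $t$ obtained by restricting $T$, so that $q_t \leq p_t$. By density, the generic filter contains some $q_t$. It then contains $q_{\vec{x}|n}$ for all $n \geq \lh(t)$. For the last assertion, choose each $p_t$ to decide $\varphi$.
\end{proof}

We need a uniform description of intermediate models. Let $y$ be a subset of a ground model set, lying in a generic extension of $V$. The least model $V[y]$ of ZFC containing $V$ and $y$ is a generic extension of $V$ by a complete subalgebra of the Boolean completion of the forcing \cite[Chapter 15]{jech}. Moreover,
\[
V[y] = \{\tau(c,y) \mid c \in V\}
\]
for a fixed definable operation $\tau$ that is absolute between inner models. For instance, when $c = (\pi, c_0, \alpha)$ consists of an injection into the ordinals, a set of ordinals, and an ordinal, let $\tau(c,y)$ be the $\alpha^{th}$ element of $L[c_0, \pi``y]$. For other $c$, let $\tau(c,y) = \emptyset$.

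Let $[\vec{x}]$ be the set of all sequences obtained from $\vec{x}$ by replacing some $\vec{x}|n$ with another stem of length $n$.

\begin{lemma} \label{homog}
Let $Y \subseteq J$ and $c$ be in $V$, and let $\varphi$ be a formula of set theory.
\begin{enumerate}
\item Whether $t \Vdash^* \varphi(c, \dot{x} \restriction Y, [\dot{x}])$ depends only on $\lh(t)$ and $t \restriction Y$.
\item If $P \in V[\vec{x} \restriction Y]$, then $\{w \in P \mid V[\vec{x}] \models \varphi(c,w,[\vec{x}])\} \in V[\vec{x} \restriction Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lh(t) = \lh(t')$ and $t \restriction Y = t' \restriction Y$. Replacing $t$ by $t'$ is an isomorphism from the cone of conditions whose stems extend $t$ onto the corresponding cone for $t'$. On generic sequences, it changes none of $V[\vec{x}]$, $\vec{x} \restriction Y$, and $[\vec{x}]$. This gives (1).

For (2), let $y = \vec{x} \restriction Y$, and choose a set $P' \in V$ with $P \subseteq \{\tau(c',y) \mid c' \in P'\}$. In $V$, form the set
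\[
R = \{(c', \lh(t), t \restriction Y) \mid c' \in P' \text{ and } t \Vdash^* \varphi(c, \tau(c', \dot{x} \restriction Y), [\dot{x}])\}.
\]
By (1) and Lemma \ref{prikry}(3), for $c'\in P'$, the statement $\varphi(c,\tau(c',y),[\vec{x}])$ holds in $V[\vec{x}]$ if and only if $(c',n,y \restriction J_{\leq n}) \in R$ for all large $n$. This criterion can be evaluated in $V[y]$.
\end{proof}

\section{Scales in Intermediate Models}

Fix a ladder ideal $I$ on $\gamma$ and a $\mathbb{Q}$-generic sequence $\vec{x}$. All ladders of $V[\vec{x}]$ are in $V$.

\begin{definition}
A {\it depth function} is a function $h: \gamma \rightarrow \omega$ such that $h(i) \leq n(i)$ for all $i$ and $\supp(h) = \{i \mid h(i) > 0\}$ is finite or a ladder. For such an $h$, let $Y_h = \{(i,k) \in J \mid k \leq h(i)\}$ and, for $i \in \supp(h)$, let $d_h(i) = \sup x_{(i,h(i))}$.
\end{definition}

Thus $d_h(i)$ is the least of the ordinals $\sup x_{(i,k)}$ with $(i,k) \in Y_h$, and increasing $h(i)$ strictly decreases it.

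\begin{lemma} \label{bounding}
Let $h$ be a depth function, and suppose that $A = \supp(h)$ is a ladder.
\begin{enumerate}
\item If $u \in V \cap \prod_{i \in A} \rho_i$, then $u <^* d_h$.
\item If $v \in V[\vec{x} \restriction Y_h]$ and $v <^* d_h$, then $v <^* u$ for some $u \in V \cap \prod_{i \in A} \rho_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y = Y_h$. This set meets each block in a finite set, so it has order type $\omega$ under $\lhd$. For $a = (i,k) \in Y$, write $X_a = X_i$ and $U_a = U_i$. Let $Y^a = \{b \in Y \mid b \lhd a\}$ and $\Sigma_a = \prod_{b \in Y^a} X_b$.

\begin{claim} \label{capture}
Suppose that $\langle B_{a,s} \mid a \in Y, \ s \in \Sigma_a \rangle \in V$ and each $B_{a,s}$ is in $U_a$. Then $x_a \in B_{a, \vec{x} \restriction Y^a}$ for all but finitely many $a \in Y$.
\end{claim}

\begin{proof}
Let $B_a \in U_a$ be the set of $y\in X_a$ that belong to $B_{a,s}$ whenever all entries of $s \in \Sigma_a$ are $\prec y$. For a stem $t$ of length $n$, let $T(t)$ be the set of $z \in Z_{n+1}$ such that, for every $a \in Y \cap J_{n+1}$, we have $z(a) \in B_a$ and $t(b) \prec z(a)$ for all $b \in Y \cap J_{\leq n}$. Then $T(t) \in D_{n+1}$. By Lemma \ref{prikry}(3), $\vec{x} \restriction J_{n+1} \in T(\vec{x}|n)$ for all large $n$. Each block of $\vec{x}$ is $\prec$-increasing. So, for all but finitely many $a \in Y$, we have $x_a \in B_a$ and $x_b \prec x_a$ for all $b \in Y^a$.
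\end{proof}

For $i \in A$, let $a_i = (i,h(i))$. By fineness and the claim, any $u$ as in (1) satisfies $u(i)+1 \in x_{a_i}$ for all but finitely many $i$. This proves (1).

For (2), by increasing $v$ and then changing finitely many values, we may assume that $v(i) \in x_{a_i}$ for all $i \in A$. Choose $c \in V$ with $v = \tau(c, \vec{x} \restriction Y)$. Let $\dot{v}(i)$ denote $\tau(c,\dot{x} \restriction Y)(i)$ if this is defined and belongs to $\dot{x}_{a_i}$, and $0$ otherwise. In either case, $\dot{v}(i) \in \dot{x}_{a_i}$.

Work in $V$. Let $i \in A$, and let $t$ be a stem of length $n(i)$. Since $|t(a_i)| < \delta$, there is a unique $\alpha \in t(a_i)$ with $t \Vdash^* \dot{v}(i) = \alpha$. By Lemma \ref{homog}(1), $\alpha$ depends only on $i$ and $t \restriction Y$, so we may call it $F_i(t \restriction Y)$. Extend $F_i$ to all of $\prod \{X_b \mid b \in Y \cap J_{\leq n(i)}\}$ by giving it the value $0$ elsewhere. For each $n$, only finitely many $i \in A$ have $n(i) = n$. Lemma \ref{prikry}(3) therefore shows that
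\[
v(i) = F_i(\vec{x} \restriction (Y \cap J_{\leq n(i)}))
\]
for all but finitely many $i \in A$.

We now eliminate variables of $F_i$ one at a time, starting with the last and ending with $a_i$. Let $F$ be the current function, let $b$ be its last variable, and fix $s \in \Sigma_b$. If $a_i \lhd b$, then $y \mapsto F(s{^\frown}y)$ takes its values in $s(a_i)$, so it is constant on a set in $U_b$ by $\delta$-completeness. If $b = a_i$, then it is a choice function, so it is constant on a set in $U_b$ by normality. Replace $F$ by the function sending $s$ to this constant. At the end, we have a function $F'_i : \Sigma_{a_i} \rightarrow \rho_i$.

Each $b \in Y$ is eliminated for only finitely many $i$. So, for each $b$ and $s$, we can intersect the measure-one sets used above and apply Claim \ref{capture}. It follows that $v(i) = F'_i(\vec{x} \restriction Y^{a_i})$ for all but finitely many $i \in A$. Every element of the finite set $Y^{a_i}$ has first coordinate less than $i$, so $|\Sigma_{a_i}| < \rho_i$. Hence $u(i) = \sup(\mathrm{ran}(F'_i)) + 1$ defines a function as required.
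\end{proof}

We next encode $I$ in a chain of depth functions.

\begin{lemma} \label{chain}
In $V$, there is a $\leq^*$-increasing sequence $\langle h_\xi \mid \xi < \omega_1 \rangle$ of depth functions such that, for every ladder $A$:
\begin{enumerate}
\item $A \subseteq^* \supp(h_\xi)$ for all large $\xi$;
\item $A \in I$ if and only if there is $\xi$ such that $h_\zeta \restriction A =^* h_\xi \restriction A$ for all $\zeta \geq \xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since CH holds and $|\gamma| \leq \omega_1$, we can list the ladders as $\langle A_\xi \mid \xi < \omega_1 \rangle$, with each one appearing cofinally often. It suffices to arrange the following for all $\zeta<\xi<\omega_1$.
\begin{itemize}
\item[(a)] $n(i) - h_\xi(i)$ tends to infinity as $i$ tends to $\gamma$.
\item[(b)] $h_\zeta \leq^* h_\xi$.
\item[(c)] If $A_\zeta \in I$, then $h_\xi \restriction A_\zeta =^* h_{\zeta+1} \restriction A_\zeta$.
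\item[(d)] $A_\zeta \subseteq \supp(h_{\zeta+1})$. If $A_\zeta \notin I$, then $h_{\zeta+1}(i) > h_\zeta(i)$ for infinitely many $i \in A_\zeta$.
\end{itemize}

Let $h_0$ be identically $0$. Given $h_\xi$, form $h'$ by changing its value to $1$ at each point of $A_\xi \setminus \supp(h_\xi)$. For $\zeta < \xi$, this makes only finitely many changes on $A_\zeta$, by (b) and (d). If $A_\xi \in I$, let $h_{\xi+1} = h'$. If $A_\xi \notin I$, then no finitely many members of $I$ almost cover $A_\xi$. So there is an infinite $B \subseteq A_\xi$ that has finite intersection with every $A_\zeta \in I$ with $\zeta < \xi$. By (a), we may assume that $h'(i) < n(i)$ on $B$. Obtain $h_{\xi+1}$ from $h'$ by adding $1$ on $B$.

Let $\xi$ be a limit ordinal, and let $\langle \xi_m \mid m < \omega \rangle$ be increasing and cofinal in $\xi$. Write $\{\zeta < \xi \mid A_\zeta \in I\}$ as an increasing union of finite sets $P_m \subseteq \xi_m$. Choose $\langle i_m \mid m < \omega \rangle$, increasing and cofinal in $\gamma$, so that the following hold for all $i \geq i_m$:
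\begin{itemize}
\item $h_{\xi_l}(i) \leq h_{\xi_m}(i) \leq n(i) - m$ for all $l \leq m$;
\item $h_{\xi_m}(i) = h_{\zeta+1}(i)$ whenever $\zeta \in P_m$ and $i \in A_\zeta$.
\end{itemize}
Let $h_\xi$ be $0$ below $i_0$ and agree with $h_{\xi_m}$ on $[i_m,i_{m+1})$. This is a depth function satisfying (a)--(c).
\end{proof}

\begin{theorem} \label{local}
There is a generic extension $W$ of $V$, by a poset of size less than $\rho^{+\omega}$, with the following properties.
\begin{enumerate}
\item Every $\omega$-sequence of ordinals in $W$ that is bounded below $\delta$ belongs to $V$.
\item Suppose that, in $V$, $\vf = \langle f_\alpha \mid \alpha < \beta \rangle$ is $<^*$-increasing in ${^\gamma}\mathrm{On}$ and has an eub $e$ with $\cf(e(i)) = \rho_i$ for all $i < \gamma$. Then, in $W$, $\cf(\beta) > \omega$ and, for every ladder $A$:
\begin{itemize}
\item if $A \in I$, then $\vf^A$ has an eub of uniform cofinality $\omega_1$;
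\item if $A \notin I$, then $\vf^A$ has no eub.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\langle h_\xi \mid \xi < \omega_1 \rangle$ from Lemma \ref{chain}, and let $N_\xi = V[\vec{x} \restriction Y_{h_\xi}]$. If $\zeta < \xi$, then $Y_{h_\zeta} \setminus Y_{h_\xi}$ is finite, so $N_\zeta \subseteq N_\xi$. In $V[\vec{x}]$, let
\[
\mathbb{K}_\xi = ({^{<\omega_1}}\rho)^{N_\xi} \quad \text{and} \quad \mathbb{K} = \bigcup_{\xi < \omega_1} \mathbb{K}_\xi,
\]
ordered by end-extension. Any $\vec{y} \in [\vec{x}]$ agrees with $\vec{x}$ at all but finitely many points of $Y_{h_\xi}$. So, for a sufficiently large set $P \in V$,
\[
\mathbb{K} = {^{<\omega_1}}\rho \ \cap \ \{\tau(c, \vec{y} \restriction Y_{h_\xi}) \mid c \in P, \ \vec{y} \in [\vec{x}], \ \xi < \omega_1\}.
\]
Thus $\mathbb{K}$ is definable in $V[\vec{x}]$ from $[\vec{x}]$ and a parameter in $V$.

Force with $\mathbb{K}$ over $V[\vec{x}]$, let $K : \omega_1^V \rightarrow \rho$ be the generic surjection, and let $W = V[K]$. This is a generic extension of $V$ by a complete subalgebra of the completion of $\mathbb{Q} * \dot{\mathbb{K}}$, which has size less than $\rho^{+\omega}$. We do not need $\omega_1$ to be preserved in $V[\vec{x}][K]$.

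\begin{claim} \label{sequences}
Each $N_\xi$ is contained in $W$, and each $\omega$-sequence of ordinals in $W$ belongs to some $N_\xi$.
\end{claim}

\begin{proof}
The set $Y_{h_\xi}$ is countable and $|\bigcup_{i < \gamma} X_i| = \rho$. So, using bijections in $V$, we can code $\vec{x} \restriction Y_{h_\xi}$ by an element of $({^\omega}\rho)^{N_\xi}$. This code can be appended to any condition in $\mathbb{K}$, so it appears as an interval of $K$. Hence $N_\xi \subseteq W$.

For the second assertion, work in $V[\vec{x}]$. Suppose that $c \in V$, that $\theta$ is an ordinal, and that $p \in \mathbb{K}$ forces $\tau(c,\dot{K})$ to be a function from $\omega$ to $\theta$. Choose $p \geq p_0 \geq p_1 \geq \cdots$ so that $p_m$ decides $\tau(c,\dot{K})(m)$. Since $\omega_1$ is preserved in $V[\vec{x}]$, there is $\xi<\omega_1$ such that all of these conditions lie in $\mathbb{K}_\xi$. By Lemma \ref{homog}(2) and the definability of $\mathbb{K}$,
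\[
\{(q,m,\alpha) \in \mathbb{K}_\xi \times \omega \times \theta \mid q \Vdash_{\mathbb{K}} \tau(c,\dot{K})(m) = \alpha\} \in N_\xi.
\]
So $N_\xi$ contains the tree of finite decreasing sequences in $\mathbb{K}_\xi$ below $p$ whose $m^{th}$ term decides $\tau(c,\dot{K})(m)$ for each $m$. This tree has an infinite branch in $V[\vec{x}]$. By the absoluteness of well-foundedness, it has one in $N_\xi$. The union of the conditions along that branch is a condition in $\mathbb{K}_\xi$ below $p$, and it forces $\tau(c,\dot{K})$ to equal a particular element of $N_\xi$. The claim follows by density.
\end{proof}

In particular, all $\omega$-sequences of ordinals in $W$ lie in $V[\vec{x}]$. This gives (1). It also shows that $\omega_1^W = \omega_1^V$ and that every ordinal of uncountable cofinality in $V[\vec{x}]$ has uncountable cofinality in $W$.

Let $\vf$ and $e$ be as in (2). In $V$, any fewer than $\rho$ functions that are $<^* e$ have a common bound that is $<^* e$. Since $\rho$ is singular, $\cf^V(\beta) > \rho$. By the $\rho^+$-c.c., $\beta$ has uncountable cofinality in $V[\vec{x}]$, and hence in $W$.

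In $V$, fix increasing, continuous, cofinal maps $\pi_i : \rho_i \rightarrow e(i)$. Write $\pi u$ for the function $i \mapsto \pi_i(u(i))$. Let $e_\xi$ equal $\pi d_{h_\xi}$ on $\supp(h_\xi)$ and $\omega_1$ elsewhere. The $V$-cofinality of each $e_\xi(i)$ is uncountable and less than $\delta$. So $e_\xi(i)$ has uncountable cofinality in $V[\vec{x}]$ and in $W$. Since $|\rho|^W = \omega_1$, the function $e_\xi$ has uniform cofinality $\omega_1$ in $W$.

\begin{claim} \label{eubs}
If $A$ is a ladder and $A \subseteq^* \supp(h_\xi)$, then $e_\xi \restriction A$ is an eub for $\vf^A$ in $N_\xi$.
\end{claim}

\begin{proof}
We may assume that $A = \supp(h_\xi)$. Since $e$ is an eub in $V$, the sequence $\vf^A$ is cofinally interleaved with $\{\pi u \mid u \in V \cap \prod_{i \in A} \rho_i\}$. So $\pi d_{h_\xi}$ is an upper bound by Lemma \ref{bounding}(1). Suppose that $w \in N_\xi$ and $w <^* \pi d_{h_\xi}$. By the continuity of the $\pi_i$, there is $v \in N_\xi$ with $v <^* d_{h_\xi}$ and $w <^* \pi v$. By Lemma \ref{bounding}(2), $w <^* \pi u$ for some $u \in V \cap \prod_{i \in A} \rho_i$. Hence $w <^* f_\alpha \restriction A$ for some $\alpha < \beta$.
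\end{proof}

Suppose that $A \in I$ is a ladder. Choose $\xi$ so that $A \subseteq^* \supp(h_\xi)$ and $h_\zeta \restriction A =^* h_\xi \restriction A$ for all $\zeta \geq \xi$. Any $w <^* e_\xi \restriction A$ in $W$ belongs to $N_\zeta$ for some $\zeta \geq \xi$, by Claim \ref{sequences}. Since $e_\zeta \restriction A =^* e_\xi \restriction A$, Claim \ref{eubs} gives $\alpha < \beta$ with $w <^* f_\alpha \restriction A$. So $e_\xi \restriction A$ is an eub for $\vf^A$ in $W$.

Conversely, suppose that $A$ is a ladder and $e'$ is an eub for $\vf^A$ in $W$. Choose $\xi$ so that $e' \in N_\xi$ and $A \subseteq^* \supp(h_\xi)$. For every $\zeta \geq \xi$, the function $e'$ is also an eub in the smaller model $N_\zeta$. By the uniqueness of eubs,
\[
e_\zeta \restriction A =^* e' =^* e_\xi \restriction A.
\]
For each $i$, the ordinals $\sup x_{(i,k)}$ are distinct for distinct $k$. So $h_\zeta \restriction A =^* h_\xi \restriction A$ for all $\zeta \geq \xi$, and therefore $A \in I$.
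\end{proof}

\section{Controlling the Bad Points}

To apply Theorem \ref{local}, we need stationarily many points of the kind it describes, and we must remove any bad points that could spoil the members of $I$. We remove them first, while a supercompactness embedding is available to show that the desired points survive.

In this section, assume that GCH holds and that $\gamma < \omega_2$ has cofinality $\omega$. Let $\langle \lambda_i \mid i < \gamma \rangle$ be an increasing sequence of regular cardinals with supremum $\lambda$, let $\mu = \lambda^+$, and let $\kappa < \lambda_0$. We also assume the following.

\begin{itemize}
\item[$(\dagger)$] There are an ultrapower embedding $j : V \rightarrow M$, given by a normal, fine, $\kappa$-complete ultrafilter on $\mathcal{P}_\kappa(\mu)$ and having critical point $\kappa$, and a function $\ell : \kappa \rightarrow V_\kappa$ such that $j(\ell)(\kappa) = \langle \lambda_i \mid i < \gamma \rangle$.
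\end{itemize}

If $\kappa$ is supercompact, then $(\dagger)$ holds by Laver's theorem \cite{laver}. If $\lambda_i = \kappa^{+i+1}$ for all $i$, then $\mu$-supercompactness suffices, since we can take $\ell(\eta) = \langle \eta^{+i+1} \mid i < \gamma \rangle$.

Let $E$ be the set of inaccessible $\eta < \kappa$ such that $\ell``\eta \subseteq V_\eta$ and $\ell(\eta)$ is an increasing sequence $\langle \rho^\eta_i \mid i < \gamma \rangle$ of regular cardinals above $\eta$. Then $\kappa \in j(E)$. Put $\rho^\kappa_i = \lambda_i$. For $\eta \in E \cup \{\kappa\}$, let $\rho^\eta = \sup_{i<\gamma} \rho^\eta_i$ and $\mu_\eta = (\rho^\eta)^+$. If $\eta < \eta'$ are in $E \cup \{\kappa\}$, then $\rho^\eta < \eta'$.

\begin{definition}
Let $\vg$ be a $<^*$-increasing sequence in ${^\gamma}\mathrm{On}$, and let $\eta \in E$. An ordinal $\beta$ has {\it type $\eta$} for $\vg$ if $\vg \restriction \beta$ has an eub $e$ with $\cf(e(i)) = \rho^\eta_i$ for all $i < \gamma$.
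\end{definition}

\begin{theorem} \label{prep}
There is a forcing extension $V'$ that preserves cofinalities and GCH, has no new $\omega$-sequences of ordinals, and contains a scale $\vf$ in $\prod_{i < \gamma} \lambda_i$, a club $C \subseteq \mu$, and a cardinal $\delta \in E$ with the following properties in $V'$.
\begin{enumerate}
\item Every $\beta \in C$ of uncountable cofinality is good for $\vf$ or has type $\eta$ for some $\eta \in E$.
\item Stationarily many $\beta < \mu$ have type $\delta$.
\item $\delta$ is $\nu$-supercompact for every $\nu < \rho^\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\eta \in E$, fix a scale $\vg(\eta) = \langle g^\eta_\alpha \mid \alpha < \mu_\eta \rangle$ in $\prod_{i<\gamma} \rho^\eta_i$. Let $\vf = \vg(\kappa)$ be the value at $\kappa$ of $j(\langle \vg(\eta) \mid \eta \in E \rangle)$. Since ${^\mu}M \subseteq M$, it is a scale in $\prod_{i<\gamma} \lambda_i$.

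We define an Easton-support iteration of length $\kappa + 1$ that is nontrivial only at stages $\eta \in E \cup \{\kappa\}$. At such a stage, the preceding part $\mathbb{P}_\eta$ has size at most $\eta$, so $\vg(\eta)$ is still a scale in $V^{\mathbb{P}_\eta}$. In that model, let $\Gamma_\eta$ be the set of $\beta < \mu_\eta$ satisfying one of the following:
\begin{itemize}
\item $\cf(\beta) \leq \omega$;
\item $\beta$ is good for $\vg(\eta)$;
\item $\beta$ has type $\eta'$ for $\vg(\eta)$, for some $\eta' \in E \cap \eta$.
\end{itemize}
Force with the poset $\mathbb{C}_\eta$ of closed bounded subsets of $\mu_\eta$ contained in $\Gamma_\eta$, ordered by end-extension. It has size $\mu_\eta$.

\begin{claim} \label{strategic}
In $V^{\mathbb{P}_\eta}$, the poset $\mathbb{C}_\eta$ is $(\nu+1)$-strategically closed for every $\nu < \rho^\eta$.
\end{claim}

\begin{proof}
Fix $i^*$ with $\rho^\eta_{i^*} > \nu$. The player who moves at even stages, including limits, also builds a sequence of functions in $\prod_{i<\gamma} \rho^\eta_i$. At an even successor stage $\zeta$, let $\alpha$ be the supremum of the last condition played. She chooses $u_\zeta$ that is pointwise above $g^\eta_\alpha$ and all of her earlier functions on $[i^*,\gamma)$. She then adds to the condition a successor ordinal $\alpha' > \alpha$ with $u_\zeta <^* g^\eta_{\alpha'}$.

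At a limit stage, let $\beta < \mu_\eta$ be the supremum of the union of the conditions played. Her functions are pointwise increasing on $[i^*,\gamma)$ and cofinally interleaved with $\vg(\eta) \restriction \beta$. By Fact \ref{basic}(2), either $\cf(\beta) = \omega$ or $\beta$ is good. So she can play the union together with $\beta$.
\end{proof}

Since $\rho^\eta$ is singular, it follows that $\mathbb{C}_\eta$ adds no $\rho^\eta$-sequences of ordinals. The iteration preserves cofinalities and GCH by the usual factoring argument (see \cite{cummingshandbook}). Indeed, for regular $\nu$, the stages $\eta$ with $\mu_\eta \leq \nu$ form an initial part with a dense subset of size at most $\nu$. Every later stage has $\rho^\eta > \nu$, so the remainder is $(\nu+1)$-strategically closed. Taking $\nu=\omega$ shows that no $\omega$-sequences of ordinals are added.

Let $G * C$ be generic for $\mathbb{P}_\kappa * \dot{\mathbb{C}}_\kappa$, identify $C$ with the club it adds, and let $V' = V[G*C]$. Then $\vf$ is a scale in $V'$. Goodness and types are unchanged between $V[G]$ and $V'$, so (1) holds.

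\begin{claim}
In $V'$, $j$ extends to an elementary embedding $j : V' \rightarrow M'$, where $M'$ is closed under $\mu$-sequences. In $M'$, the ordinal $\beta^* = \sup j``\mu$ has type $\kappa$ for $j(\vf)$.
\end{claim}

\begin{proof}
By the closure of $M$ and the choice of $\vf$, we have $j(\mathbb{P}_\kappa) = \mathbb{P}_\kappa * \dot{\mathbb{C}}_\kappa * \dot{\mathbb{R}}$, where $\mathbb{R}$ is $(\mu^+ + 1)$-strategically closed in $M[G*C]$. The model $M[G*C]$ is closed under $\mu$-sequences in $V'$. By GCH, $|j(\mu^+)| = \mu^+$, so in $V'$ we can list the dense subsets of $\mathbb{R}$ that lie in $M[G*C]$ in order type $\mu^+$. Meeting them one at a time while following the strategy, we build an $\mathbb{R}$-generic filter $H \in V'$ over $M[G*C]$. Lift $j$ to
\[
j : V[G] \rightarrow M^* = M[G*C*H].
\]
The model $M^*$ is also closed under $\mu$-sequences in $V'$.

We have $\beta^* < j(\mu)$ and $j(\vf)_{j(\alpha)} = j \circ f_\alpha$ for all $\alpha < \mu$. Let $e(i) = \sup j``\lambda_i$ for $i < \gamma$. Then $e$ bounds $j(\vf) \restriction \beta^*$. Every $v <^* e$ in $V'$ is $<^* j \circ u$ for some $u \in \prod_{i<\gamma} \lambda_i$, and hence is $<^* j \circ f_\alpha$ for some $\alpha < \mu$. Also, $\cf(e(i)) = \lambda_i$ in both $M$ and $V'$. So $\beta^*$ has type $\kappa$ for $j(\vf)$ in every model between $M^*$ and $V'$. Since $\kappa \in j(E)$, we get $\beta^* \in j(\Gamma_\kappa)$. It follows that
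\[
\{\beta^*\} \cup \bigcup_{\alpha \in C} j(C \cap (\alpha+1))
\]
is a condition in $j(\mathbb{C}_\kappa)$ extending the image of every condition in the generic filter.

In $M^*$, the poset $j(\mathbb{C}_\kappa)$ is $(\mu^+ + 1)$-strategically closed and has at most $j(\mu^+)$ dense subsets. As before, we build in $V'$ an $M^*$-generic filter containing the displayed condition. This gives the required lifting.
\end{proof}

Work in $V'$. Let $E'$ be the set of $\eta \in E$ that are $\nu$-supercompact for all $\nu < \rho^\eta$. For $\kappa \leq \nu < \lambda$, the measure on $\mathcal{P}_\kappa(\nu)$ derived from $j$ belongs to $M'$, by GCH and the closure of $M'$. So $\kappa \in j(E')$. Let $S$ be the set of $\beta < \mu$ that have some type in $E'$. Then $\beta^* \in j(S)$, and $\beta^* \in j(D)$ for every club $D \subseteq \mu$. Hence $S$ is stationary. Since $|E'| < \mu$, a single type $\delta \in E'$ occurs stationarily often. This gives (2) and (3).
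\end{proof}

\section{Down to $\aleph_\gamma$}

\begin{theorem} \label{general}
Assume GCH. Let $\gamma < \omega_2$ have cofinality $\omega$, and let $I$ be a ladder ideal on $\gamma$. Let $\langle \lambda_i \mid i < \gamma \rangle$ be an increasing sequence of regular cardinals above $\kappa$. Suppose that $\kappa$ is supercompact, or just that $(\dagger)$ holds. Then there is a forcing extension in which:
\begin{enumerate}
\item there are no new functions from $\omega$ to $\omega_2^V$;
\item GCH holds, $\kappa = \aleph_2$, and all cardinals and cofinalities $\geq \kappa$ are preserved;
\item for every ladder $A$, the product $\prod_{i \in A} \lambda_i$ carries a good scale if and only if $A \in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $V'$, $\vf$, $C$, and $\delta$ from Theorem \ref{prep}. Types will always be computed in $V'$. In that model, $I$ is still a ladder ideal, and $\delta$ and $\langle \rho^\delta_i \mid i < \gamma \rangle$ satisfy the assumptions of Section \ref{priksec}. Let $W$ be the extension of $V'$ given by Theorem \ref{local}, and let $W^*$ be an extension of $W$ by $\mathrm{Coll}(\omega_1, {<}\kappa)$.

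The models $W$ and $W^*$ have the same $\omega$-sequences of ordinals, so (1) holds and $W^*$ satisfies CH. Also, $W^*$ is an extension of $V'$ by a $\kappa$-c.c.\ poset of size $\kappa$ that makes $\kappa$ into $\aleph_2$. This gives (2). It also shows that $\vf$ remains a scale and that the set of points of type $\delta$ remains stationary. Fix a ladder $A$. Then $\vf^A$ is a scale in $\prod_{i \in A} \lambda_i$ in $W^*$.

\begin{claim} \label{other}
If $\beta$ has type $\eta \neq \delta$, then $\beta$ is good for $\vf^A$ in $W^*$.
\end{claim}

\begin{proof}
We first check that, in $W^*$, each $\rho^\eta_i$ has uncountable cofinality and $V' \cap \prod_{i \in A} \rho^\eta_i$ is cofinal in $\prod_{i \in A} \rho^\eta_i$. It is enough to check this in $W$. If $\eta < \delta$, then $\rho^\eta < \delta$, and Theorem \ref{local}(1) applies. If $\eta > \delta$, then $W$ is an extension of $V'$ by a poset of size less than $\eta < \rho^\eta_0$, and again both assertions follow.

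Let $e \in V'$ witness that $\beta$ has type $\eta$. By what we just checked, every $v <^* e \restriction A$ in $W^*$ is dominated by such a function in $V'$. So $e \restriction A$ is still an eub for $\vf^A \restriction \beta$. Since $\rho^\eta < \kappa$, it has uniform cofinality $\omega_1$ in $W^*$. Now apply Fact \ref{basic}(3).
\end{proof}

\begin{claim} \label{same}
If $\beta$ has type $\delta$, then, in $W^*$, $\cf(\beta) > \omega$, and $\beta$ is good for $\vf^A$ if and only if $A \in I$.
\end{claim}

\begin{proof}
The conclusions of Theorem \ref{local}(2) for $\vf \restriction \beta$ pass from $W$ to $W^*$, because no $\omega$-sequences of ordinals are added. Again apply Fact \ref{basic}(3).
\end{proof}

Suppose that $A \in I$, and let $\beta \in C$ have uncountable cofinality in $W^*$. If $\beta$ is good for $\vf$ in $V'$, then the same witness shows that it is good for $\vf^A$ in $W^*$. Otherwise, $\beta$ has a type, and it is good for $\vf^A$ by Claim \ref{other} or Claim \ref{same}. So $\vf^A$ is a good scale.

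If $A \notin I$, then Claim \ref{same} provides a stationary set of points of uncountable cofinality that are not good. So $\vf^A$ is bad, and hence so is every scale in $\prod_{i \in A} \lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First force with $\mathrm{Coll}(\omega_1, |\gamma|^+)$. This adds no $\omega$-sequences of ordinals and preserves GCH. Being small, it also preserves the $\kappa^{+\gamma+1}$-supercompactness of $\kappa$. So we may assume that $\gamma < \omega_2$.

Apply Theorem \ref{general} with $\lambda_i = \kappa^{+i+1}$ and the ladder ideal
\[
I' = \{A \subseteq \gamma \mid \{2+i \mid i \in A\} \in I\}.
\]
In the extension, $\lambda_i = \aleph_{2+i+1}$. So, for a ladder $B$, the product $\prod_{i \in B} \aleph_{i+1}$ carries a good scale if and only if $\{i \mid 2+i \in B\} \in I'$. This is equivalent to $B \setminus 2 \in I$, and hence to $B \in I$.
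\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\gamma = \omega$. Under GCH, the first PCF generator at $\aleph_\omega$ is $\{\aleph_{n+1} \mid n < \omega\}$. A maximal subset carrying a good scale would correspond to a $\subseteq^*$-largest member of $I$.

For (1), partition $\omega$ into infinite sets $A_n$, $n < \omega$, and let $I$ be generated by these and the finite sets. No member of $I$ almost contains every $A_n$. For (2), let $I$ be the ideal of sets of asymptotic density zero. For (3), let $I$ be dual to a nonprincipal ultrafilter.
\end{proof}

It is suggested in \cite{lh} that whether $I_{gd}[\lambda]$ is a P-ideal may be largely a matter of the structure of ${^\omega}\omega$. Theorem \ref{general} shows that this structure alone does not decide it. Start with GCH and a supercompact cardinal $\kappa$, and add $\omega_1$ Hechler reals with finite support. Both hypotheses are preserved, and every $I_{gd}[\lambda]$ is now a P-ideal by \cite{lh}. Yet, for any given singular $\lambda > \kappa$ of countable cofinality, a further forcing destroys this property at $\lambda$ while preserving $\lambda$ and $\lambda^+$ and adding no reals.

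\section{Beyond Order Type $\omega$}

For sets of larger order type, the family of sets carrying good scales has additional closure properties. So Theorem \ref{main} does not extend to arbitrary ideals containing the bounded sets.

\begin{proposition} \label{limits}
Assume GCH.
\begin{enumerate}
\item Let $A_n = \{\aleph_{\omega \cdot n + k} \mid 2 \leq k < \omega\}$ and $A = \bigcup_{n<\omega} A_n$. If $\prod A$ carries a good scale, then so does $\prod B$, where $B = \{\aleph_{\omega \cdot (n+1) + 1} \mid n < \omega\}$. Note that $B$ is disjoint from $A$.
\item For $n < \omega$, let $B_n$ be a set of regular cardinals above $\aleph_1$ that is cofinal in $\aleph_{\omega_1}$. If each $\prod B_n$ carries a good scale, then so does $\prod \bigcup_{n<\omega} B_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), fix a scale $\langle g^n_\alpha \mid \alpha < \aleph_{\omega \cdot (n+1)+1} \rangle$ in each $\prod A_n$. For $u \in \prod A$, define $\tilde{u} \in \prod B$ by letting $\tilde{u}(n)$ be the least $\alpha$ with $u \restriction A_n <^* g^n_\alpha$. If $u \leq v$ pointwise on $A_n$, then $\tilde{u}(n) \leq \tilde{v}(n)$. Also, for any $w \in \prod B$, the function $u = \bigcup_{n<\omega} g^n_{w(n)}$ satisfies $\tilde{u} > w$.

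Let $\vf$ be a good scale in $\prod A$, and let $\vg$ be any scale in $\prod B$. By these observations, the functions $\tilde{f}_\alpha$ form a $\leq^*$-increasing cofinal sequence in $\prod B$. So, for club many $\beta$, the sequence $\langle \tilde{f}_\alpha \mid \alpha < \beta \rangle$ is cofinally interleaved with $\vg \restriction \beta$. If $Z$ witnesses that such a $\beta$ is good for $\vf$, then $\langle \tilde{f}_\alpha \mid \alpha \in Z \rangle$ is pointwise non-decreasing on a final segment. So $\beta$ is good for $\vg$, by Fact \ref{basic}(2).

For (2), we may make the $B_n$ pairwise disjoint and discard those that become bounded, since their union is bounded. Let $\vf$ be a scale in the product of the union. On a club, every $\beta$ of cofinality greater than $\omega_1$ is good for every $\vf^{B_n}$. For such a $\beta$, choose eubs $e_n$ for $\vf^{B_n} \restriction \beta$ of uniform cofinality $\cf(\beta)$. A countable union of bounded sets is bounded and $\cf(\beta) > \omega$, so $\bigcup_n e_n$ is an eub for $\vf \restriction \beta$. Hence $\beta$ is good for $\vf$.
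\end{proof}

Our argument does not treat uncountable cofinalities. In particular, we do not know whether every countably complete ideal on $\omega_1$ containing the bounded sets can be realized, together with GCH, as the good ideal at $\aleph_{\omega_1}$.

\end{document}
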